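\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\g{{\mathfrak g}}
\newcommand\h{{\mathfrak h}}
\newcommand\s{{\mathfrak s}}
\newcommand\m{{\mathfrak m}}
\newcommand\sel{{\mathfrak{sl}}}
\newcommand\so{{\mathfrak{so}}}
\newcommand\dd{{\mathsf d}}
\newcommand\EE{{\mathcal E}}
\newcommand\CC{{\mathcal C}}
\newcommand\om{\omega}
\newcommand\Om{\Omega}
\newcommand\ep{\varepsilon}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\tr{tr}

\begin{document}

\title[Uniserial representations for arbitrary Levi factors]{Classification of faithful uniserial representations of graded Heisenberg extensions of semisimple Lie algebras}
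\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\s$ be any complex semisimple Lie algebra, $V$ any irreducible symplectic $\s$-module, and $\dd$ the grading derivation of the Heisenberg algebra $\h(V)$. We classify the faithful uniserial modules of $(\s\oplus\C\dd)\ltimes\h(V)$. The same list gives all equivariant orthogonal multiplications between irreducible representations of a compact connected semisimple group.
\end{abstract}

\maketitle

\section{Introduction}

Lie algebras and modules in this paper are complex and finite dimensional. A module is \emph{uniserial} if it has only one composition series. The quotients of that series are its \emph{socle factors}, and their number is its \emph{length}.

Uniserial modules have been classified for several solvable Lie algebras \cite{CPS,CLS} and, by Cagliero and Szechtman, for $\sel(2)\ltimes V(m)$ \cite{CS}. Casati \cite{Ca} studied the cyclic modules of $\sel(n)\ltimes\C^n$. The work closest to ours is that of Cagliero, Guti\'errez Frez and Szechtman \cite{CGS} on the conformal Galilei algebras $\sel(2)\ltimes\h(V)$, continued in \cite{CGR}. They show that the faithful uniserial modules have length 3, and they list them. One module, with socle factors $V(4),V(3),V(4)$, fits no pattern. Their proof locates zeros of the $6j$-symbol of $\sel(2)$, and they point out that the corresponding question for other simple Lie algebras may be very hard.

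Here we treat every semisimple Lie algebra $\s=\s_1\oplus\dots\oplus\s_r$ (with $\s_i$ simple) and every faithful irreducible module $V=V_1\otimes\dots\otimes V_r$ with an invariant symplectic form $(\,,)$. Let $\h(V)=V\oplus\C z$, with $[u,v]=(u,v)z$. Let $\dd$ be the derivation equal to 1 on $V$ and to 2 on $z$, and put
\[
\g=(\s\oplus\C\dd)\ltimes\h(V),\qquad \g_0=[\g,\g]=\s\ltimes\h(V).
\]
A module over $\g$ or $\g_0$ is faithful exactly when $z$ acts non-trivially. We identify two $\g$-modules if they become isomorphic after a scalar is added to $\dd$.

For a simple Lie algebra, $V(\la)$ is the irreducible module of highest weight $\la$, $\theta$ is the highest root, $\rho$ is the half sum of the positive roots, and $h$ is the dual Coxeter number. Fundamental weights $\om_i$ are numbered as in \cite{Bo}. We take $n\ge3$ for $B_n$, $n\ge2$ for $C_n$, and $n\ge4$ for $D_n$.

\begin{theorem}\label{main}
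Every faithful uniserial $\g$-module has length 3, with socle factors $A,B,A$ as $\s$-modules, and one of the following holds.
\begin{enumerate}[(i)]
\item $A$ is trivial and $B=V$.
\item Exactly one ideal $\s_i$ acts non-trivially on $A$. We have $V_i=V(\mu)$, $A=V(\la)$ and $B=V(\beta)\otimes\bigotimes_{j\ne i}V_j$, where $(\s_i,\mu,\la,\beta)$ appears in Table \ref{tab} up to a diagram automorphism.
\end{enumerate}
Each such sequence $A,B,A$ comes from exactly one faithful uniserial module, except in rows 15--18, where it comes from exactly two. The restrictions of these modules to $\g_0$ are precisely the faithful uniserial $\g_0$-modules of length at most 4.
\end{theorem}

\begin{table}[ht]
\small
\begin{tabular}{rlll}
 & $\s_i$ & $\mu,\ \la$ & $\beta$\\ \hline
1 & $A_{2n-1}$, $D_n$ & $l\om_n,\ k\om_1$;\quad $\min\{k,l\}=1$ & $\la+\mu$ or $\la+\mu-\gamma$\\
2 & $B_n$ & $\om_n,\ k\om_1$ & $\la+\mu$ or $\la+\mu-\gamma$\\
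3 & $C_n$ & $\om_1,\ l\om_n$ & $\la+\mu$ or $\la+\mu-\gamma$\\ \hline
4 & $A_{2n-1}$, $D_n$ & $l\om_n,\ k\om_1$;\quad $\{k,l\}=\{3,h+2\}$ & $\la+\mu-2\gamma$\\
5 & $A_{2n-1}$, $n\ge3$ & $(2n-2)\om_n,\ \om_3$ & $\om_1+(2n-3)\om_n+\om_{n+2}$\\
6 & $A_{2n-1}$, $n\ge3$ & $\om_n,\ (2n-2)\om_3$ & $\om_1+(2n-3)\om_3+\om_{n+2}$\\
7 & $C_n$, $n\ge3$ & $\om_3,\ n\om_n$ & $\om_1+\om_{n-2}+(n-1)\om_n$\\
8 & $\so(N)$, $N\ge9$ & $\om_n,\ (N-8)\om_3$;\quad $n=\lfloor N/2\rfloor$ & $\om_1+(N-9)\om_3+\om_n$\\ \hline
9 & $D_6$ & $\om_6,\ 6\om_6$ & $\om_2+5\om_6$\\
10 & $D_8$ & $\om_7,\ 10\om_8$ & $\om_3+9\om_8$\\
11 & $D_8$ & $\om_8,\ 6\om_5$ & $\om_2+5\om_5+\om_7$\\
12 & $E_7$ & $\om_7,\ 10\om_7$ & $\om_1+9\om_7$\\
13 & $E_7$ & $\om_7,\ 6\om_2$ & $5\om_2+\om_6$\\
14 & $E_7$ & $\om_7,\ 4\om_5$ & $\om_2+3\om_5+\om_7$\\ \hline
15 & $A_2$, $C_2$, $G_2$ & $\theta,\ \rho$ & $\la$\\
16 & $C_2$ & $2\om_2,\ 3\om_1+\om_2$ & $\la$\\
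17 & $C_3$ & $\om_2,\ \om_1+\om_2$ & $\la$\\
18 & $F_4$ & $\om_4,\ \om_3+\om_4$ & $\la$\\ \hline
\end{tabular}
\medskip
\caption{In rows 1--14, $\mu$ and $\la$ may be interchanged, provided $V(\mu)$ remains self-dual. Here $k,l\ge1$, and $\gamma$ is the sum of the simple roots on the path from node 1 to node $n$.}\label{tab}
\end{table}

\begin{remark}
For $\s=\sel(2)$ we recover the list of \cite{CGS}. Its exceptional module is the first member of the infinite family in row 4. It is also the restriction to a principal $\sel(2)$ of the module of row 3 for $C_2$ whose factors have dimensions $5,4,5$. The two modules of row 15 for $A_2$ come from the Okubo algebra and its opposite (see \cite{El}).
\end{remark}

\begin{remark}
The theorem is complete for $\g$, but it leaves one question about $\g_0$ open. A faithful uniserial $\g_0$-module of length $\ge5$ cannot be graded, and we do not decide whether such a module can exist. For $\s=\sel(2)$ it cannot \cite{CGS}.
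\end{remark}

The proof uses only that $V$ is self-dual. For orthogonal $V$ it solves an equivariant form of the Hurwitz problem on sums of squares.

\begin{cor}\label{hurwitz}
Let $K$ be a compact simply connected Lie group with complexified Lie algebra $\s$. Let $V_{\mathbb R}$ be a real orthogonal representation whose complexification $V$ is a faithful irreducible $\s$-module, and let $A,B$ be irreducible unitary representations. An equivariant linear map $X:V_{\mathbb R}\to\Hom(A,B)$ with $|X(v)a|=|v|\,|a|$ exists if and only if $V,A,B$ satisfy (i) or (ii) of Theorem \ref{main}.
\end{cor}

Theorem \ref{main} follows from Proposition \ref{recog} and Theorems \ref{nec}, \ref{ex} and \ref{len}.

We briefly describe the method. A module of length 3 amounts to an invariant operator $P$ on $V\otimes A$, with irreducible image, such that $P$ plus its partial transpose is the identity. This says that many $6j$-symbols of $\s$ vanish, and we do not compute them. Instead, we test $P$ against polynomials of low degree in the Casimir operator, which leaves few values for the Casimir eigenvalue of $B$. The irreducibility of the image then forces almost all highest weights of $V\otimes A$ to lie within one root of $\beta$. Finally, the restriction of $P$ to the $\sel(2)$ of the highest root satisfies a first order differential equation, which bounds the smaller of $(\la,\theta)$ and $(\mu,\theta)$ by 3.

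That equation is a version of the known computation showing that the Knizhnik--Zamolodchikov connection preserves conformal blocks \cite{FSV}. The construction of rows 11--18 uses the spin modules of symmetric spaces, as described by Parthasarathy \cite{Par} and by Kostant and Panyushev (see \cite{Pan}).

\section{Preliminaries}

\subsection{Operator recognition of modules of length 3}
Let $V$ be an irreducible self-dual $\s$-module with invariant form $(\,,)$, symmetric or skew. Let $A$ be irreducible, and put $\EE=\End_\s(V\otimes A)$. For $F\in\EE$, let $F^\dagger$ be obtained by taking adjoints with respect to $(\,,)$ in the factor $\End V$. We call $P\in\EE$ \emph{admissible} if its image is irreducible and
\[
P+P^\dagger=1 .
\]

\begin{prop}\label{recog}
Let $V$ be symplectic. The faithful uniserial $\g$-modules on which $\dd$ has three irreducible eigenspaces $A,B,A$ correspond bijectively to the admissible operators with image isomorphic to $B$.
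\end{prop}

\begin{proof}
Use $z$ to identify the two copies of $A$. A module is then a pair of non-zero $\s$-maps $X:V\to\Hom(A,B)$ and $Y:V\to\Hom(B,A)$ with
\[
Y(u)X(v)-Y(v)X(u)=(u,v)1_A,
\]
taken up to $(X,Y)\sim(tX,t^{-1}Y)$. Define $P$ by requiring that the contraction of $P(v\otimes a)$ with $(u,\cdot)$ be $Y(u)X(v)a$. This identifies such classes of pairs, before imposing the relation, with the operators whose image is isomorphic to $B$. The operator $P^\dagger$ corresponds to $-Y(v)X(u)$.
\end{proof}

For orthogonal $V$, the same dictionary turns $P+P^\dagger=1$ into
\begin{equation}\label{cliff}
Y(u)X(v)+Y(v)X(u)=(u,v)1_A .
\end{equation}

\subsection{Tensor products}
For the rest of this section $\s$ is simple, $(\theta,\theta)=2$, and $\la,\mu$ are non-zero dominant weights. Then $(\rho,\theta)=h-1$ and $\sum_{\al>0}(\la,\al)(\mu,\al)=h(\la,\mu)$. We write $\le$ for the dominance order and $V(\mu^*)=V(\mu)^*$. The \emph{level} of $\nu$ is $\ell(\nu)=(\nu,\theta)$. The Casimir eigenvalue $C(\nu)=(\nu,\nu+2\rho)$ is strictly increasing on dominant weights, and $C(\eta)\le C(\nu)$ for every weight $\eta$ of $V(\nu)$. Two weights are \emph{adjacent} if their difference is a root or 0.

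We use the following facts. The first two are from \cite{PRV} and the third is from \cite{Dy}.

\begin{enumerate}[(T1)]
\item The multiplicity of $V(\la+\nu)$ in $V(\mu)\otimes V(\la)$ is the dimension of the space of vectors of weight $\nu$ in $V(\mu)$ killed by all $e_i^{\langle\la,\al_i^\vee\rangle+1}$. It equals 1 if $\nu$ is conjugate to $\mu$ and $\la+\nu$ is dominant. In particular, the highest weights of $\s\otimes V(\la)$ are adjacent to $\la$. They have multiplicity 1, except for $\la$, whose multiplicity is the number of nodes in its support.
\item The dominant conjugate $\pi$ of $\la-\mu^*$ is a highest weight of $V(\mu)\otimes V(\la)$, of multiplicity 1. Every highest weight lies between $\pi$ and $\la+\mu$.
\item Consider a path in the Dynkin diagram that meets the support of $\la$ exactly in its first node, and the support of $\mu$ exactly in its last node. If $\gamma$ is the sum of its simple roots, then $\la+\mu-\gamma$ is a highest weight of $V(\mu)\otimes V(\la)$.
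\end{enumerate}

Let $\{x_a\}$ be an orthonormal basis of $\s$ and $\Om=\sum x_a\otimes x_a$. On a constituent $V(\nu)$ of $V(\mu)\otimes V(\la)$ it acts by $\Om(\nu)=\frac12(C(\nu)-C(\la)-C(\mu))$. Its largest eigenvalue is $p=(\la,\mu)$, attained only at $\nu=\la+\mu$. If $\nu$ is dominant and $\al$ is a root or 0, then
\begin{equation}\label{step}
\Om(\nu)-\Om(\nu-\al)=(\nu+\rho,\al)-\tfrac12(\al,\al)\le\ell(\nu)+h-2 .
\end{equation}
Equality holds for $\al=\theta$. For another root it holds only in type $C_n$, with $\al=\theta-\al_1$ and $(\nu,\al_1)=0$. We also have
\begin{equation}\label{prv}
\Om(\pi)=-(\la,\mu^*)-(\rho,\la+\mu-\pi),\qquad
(\rho,\la+\mu-\pi)=\sum_{\al>0}\min\{(\la,\al),(\mu^*,\al)\}.
\end{equation}

\subsection{Tensor products with two constituents}\label{two}
Write $\av F$ for the trace of $F$ divided by the dimension, and $\{x,y\}=xy+yx$. Set
\[
m=\av{\Om^2}=\frac{C(\la)C(\mu)}{\dim\s},\qquad
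E=\Om^2+\frac h2\Om-m=\frac14\sum\{x_a,x_b\}\otimes\{x_a,x_b\}-m .
\]
Embed $S^k\s$ in $U(\s)$ by symmetrization. The module $S^2\s$ is multiplicity free, so $E=\sum E_Y$, where $Y$ runs over its non-trivial irreducible summands. Each $E_Y$ is Hermitian for the compact form. It is non-zero if and only if $Y$ kills neither $V(\mu)$ nor $V(\la)$.

\begin{prop}\label{E0}
We have $E=0$ if and only if $\{\mu,\la\}$ is one of the pairs in rows 1--3, up to a diagram automorphism. In that case $V(\mu)\otimes V(\la)=V(\la+\mu)\oplus V(\la+\mu-\gamma)$, and $\Om$ has eigenvalues $p$ and $-p-h/2$.
\end{prop}

\begin{proof}
Suppose $E=0$. Then the eigenvalues are as stated. The pair $(\mu^*,\la)$ also has $E=0$, with the same $m$, so $(\la,\mu^*)=p$. By (T2) the only constituents are $V(\la+\mu)$ and $V(\pi)$. Hence there is just one path as in (T3), and $(\rho,\gamma)=h/2$ by \eqref{prv}.

No path in an exceptional diagram is that long. In types $B_n,C_n,D_n$ only the longest paths are, so $\{\mu,\la\}=\{l\om_n,k\om_1\}$. In type $A$ the rank must be odd, say $2n-1$, and the support of $\la$ has distance $n-1$ from the supports of both $\mu$ and $\mu^*$. Again $\{\mu,\la\}=\{l\om_n,k\om_1\}$.

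By (T1), the highest weights of this product in types $A_{2n-1}$ and $D_n$ are
\begin{equation}\label{chain}
\la+\mu-s\gamma,\qquad 0\le s\le\min\{k,l\},
\end{equation}
each occurring once. In type $B_n$ there are two constituents exactly when $l=1$, and in type $C_n$ exactly when $k=1$. Conversely, in rows 1--3 the two eigenvalues add up to $-h/2$ by \eqref{prv}. So $E$ is a scalar of trace 0.
\end{proof}

If $\s\ne A_1$ is classical, exactly one non-trivial summand $Y_1$ of $S^2\s$ does not kill $V(\om_1)$. It is $\s$, $V(2\om_1)$ or $V(\om_2)$ in the linear, orthogonal or symplectic case, respectively. In types $A_{2n-1}$ ($n\ge2$), $C_n$ and $D_n$, exactly one non-trivial summand $Y_2$ does not kill $V(\om_n)$. It is $V(\om_2+\om_{2n-2})$, $V(2\om_2)$ or $\Lambda^4\C^{2n}$, respectively (one half of it for $D_4$). Proposition \ref{E0} gives, for $\nu\neq0$,
\begin{equation}\label{kill}
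\begin{aligned}
Y_1\text{ kills }V(\nu)&\iff\{\om_1,\nu\}\text{ is in rows 1--3},\\
Y_2\text{ kills }V(\nu)&\iff\{\om_n,\nu\}\text{ is in rows 1--3}.
\end{aligned}
\end{equation}
In every type, the summand $V(2\theta)$ kills $V(\nu)$ if and only if $\ell(\nu)\le1$.

\subsection{Parity}
From now on $V=V(\mu)$ is self-dual and $A=V(\la)$. Write $x^V=x\otimes1$ and $x^A=1\otimes x$. Call $F\in\EE$ \emph{even} if $F^\dagger=F$, and \emph{odd} if $F^\dagger=-F$. Thus $\Om$ is odd and each $E_Y$ is even. Even and odd elements are orthogonal for the form $\av{FG}$.

We say that $F$ has \emph{type} $W$ if its factors in $\End V$ lie in the $W$-isotypic component. The operator $\CC F=\sum[x_a^V,[x_a^V,F]]$ acts on such $F$ by the Casimir eigenvalue $C(W)$. It is symmetric and commutes with $\dagger$. Define
\[
LF=\Om F+\tfrac14\CC F .
\]
Since $\Om$ is central in $\EE$, the operator $L$ is symmetric. We have $\CC F=2C(\mu)F-2\sum x_a^VFx_a^V$ and $\sum(x_a^V+x_a^A)Fx_a^V=(C(\mu)+\Om)F$. Therefore
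\begin{equation}\label{cross}
-(\Om F^\dagger)^\dagger=\sum x_a^AFx_a^V=\Om F+\tfrac12\CC F .
\end{equation}
It follows that $L$ reverses parity. Note that $L1=\Om$ and $L\Om=E+m$.

\subsection{Restriction to the highest root}\label{top}
Let $e,H,f$ be the $\sel(2)$-triple of $\theta$, and let $\m$ be its centralizer. Let $\Delta_1$ be the set of the $2h-4$ roots $\al$ with $(\al,\theta)=1$. If $M=V(\nu)$, the top eigenspace $M'$ of $H$ is an irreducible $\m$-module, with highest weight $\nu'=\nu-\frac12\ell(\nu)\theta$. We write $\EE',\Om',\CC',L'$ for the objects attached to $\m$, $V'$, $A'$ and the restricted form. The module $V'$ is self-dual, so the center of $\m$ kills it. Put
\[
p_0=\tfrac12\ell(\la)\ell(\mu),\qquad p'=(\la',\mu')=p-p_0\ge0,\qquad \kappa=\ell(\la)+\ell(\mu)+h-1 .
\]

View $F\in\EE$ as an invariant 4-linear form on $V,A,V^*,A^*$, and let $\ell_1,\dots,\ell_4$ be the levels of these modules. For $u_i$ in their top eigenspaces, set
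\[
\Phi_F=F(e^{z_1f}u_1,\dots,e^{z_4f}u_4),\qquad z_{ij}=z_i-z_j,\qquad y=\frac{z_{12}z_{34}}{z_{13}z_{24}},\qquad x=1-2y .
\]
By $\sel(2)$-invariance, $\Phi_F=z_{13}^{\ell_1}z_{24}^{\ell_2}\overline F(y)$, where $\overline F$ is a polynomial of degree at most $\min\{\ell_1,\ell_2\}$. Its coefficients are $\m$-invariant forms in the $u_i$. We identify them with elements of $\EE'$ by the pairings for which $\overline 1=1$.

\begin{lemma}\label{ode}
\begin{enumerate}[(a)]
\item $\overline F(0)$ is the restriction of $F$ to $V'\otimes A'$, and $\overline{F^\dagger}(y)=\overline F(1-y)^\dagger$.
\item Suppose that $\overline F$ has degree $d$ and that $\CC'$ acts on its leading coefficient by the scalar $C'$. Then $F$ has a non-zero component of a type $W$ with $C(W)\ge2d(d+h-1)+C'$.
\item $\displaystyle\overline{LF}-\frac x4\overline{\CC F}=\Big(L'-\frac x4\CC'+xp_0\Big)\overline F-\kappa\,y(1-y)\frac{d\overline F}{dy}$.
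\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $z_1=z_2=0$ to get the first claim, and interchange the first and third arguments to get the second.

In (b), $\Phi_F$ vanishes on $z_1=z_3$ to order exactly $\ell_1-d$. By the Clebsch--Gordan formula, $F$ is non-zero on an irreducible $(\sel(2)\oplus\m)$-submodule of $V\otimes V^*$ with highest weight $d\theta+\eta$, where $\eta$ has Casimir eigenvalue $C'$ for $\m$. So $d\theta+\eta$ is a weight of a constituent of $V\otimes V^*$ on which $F$ is non-zero. Finally, $C(d\theta+\eta)=2d(d+h-1)+C'$.

For (c), let $\Om_{1j}$ denote $\Om$ acting on the arguments 1 and $j$, and let $\partial_j=\partial/\partial z_j$. We claim that
\begin{equation}\label{kz}
\sum_{j=2}^4\frac{\Phi_{\Om_{1j}F}-(\Om'_{1j}+\frac12\ell_1\ell_j)\Phi_F}{z_{1j}}=-\kappa\,\partial_1\Phi_F .
\end{equation}
By translation invariance we may take $z_1=0$. Normalize root vectors by $(e_\al,e_{-\al})=1$. On $e^{z_jf}u_j$, the elements $e$, $H$ and $e_\al$ ($\al\in\Delta_1$) act as $\ell_jz_j-z_j^2f$, $\ell_j-2z_jf$ and $-z_j[f,e_\al]$, respectively. Split $\Om_{1j}$ into three parts, coming from $\m$, from $\sel(2)$ and from $\pm\Delta_1$.

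The first part is $\Om'_{1j}$. The second, after subtracting $\frac12\ell_1\ell_j$ and dividing by $-z_j$, gives $\ell_1\partial_j-(\ell_j-z_j\partial_j)\partial_1$. Since $\Phi_F$ is translation invariant and homogeneous of degree $\ell_1+\ell_2$, the sum of these over $j$ is $-(\ell_1+\ell_2+1)\partial_1$.

The third part contributes $\sum_{\al\in\Delta_1}e_{-\al}^{(1)}\sum_{j\ge2}[f,e_\al]^{(j)}$. By the invariance of $F$, this is the action of $-\sum[f,e_\al]e_{-\al}$ on the first argument. The tensor $\sum[f,e_\al]\otimes e_{-\al}$ is skew, because $f$ kills $\sum(e_\al\otimes e_{-\al}+e_{-\al}\otimes e_\al)$. Hence
\[
\sum_{\al\in\Delta_1}[f,e_\al]e_{-\al}=\tfrac12\sum_{\al\in\Delta_1}[f,[e_\al,e_{-\al}]]=(h-2)f .
\]
This proves \eqref{kz}.

By \eqref{cross}, $\Om_{12}=L-\frac14\CC$ and $\Om_{14}=-L-\frac14\CC$, and likewise for $\m$. Divide \eqref{kz} by $z_{13}^{\ell_1}z_{24}^{\ell_2}$, put $z_2=0$ and $z_4=1$, and let $z_3\to\infty$. Then $y=z_1$, and multiplying by $y(1-y)$ gives (c).
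\end{proof}

\section{Determination of the faithful uniserial $\g$-modules of length 3}

\begin{theorem}\label{nec}
Let $\s$ be semisimple and let $V$ be a faithful irreducible self-dual module. If $P$ is admissible with image $B$, then $V,A,B$ satisfy (i) or (ii) of Theorem \ref{main}. For given $V,A,B$ there is at most one such $P$, except in rows 15--18, where there are at most two.
\end{theorem}

The proof occupies this section.

\subsection{General constraints}
We have $P=\frac12+Q$ with $Q$ odd. Thus $\av{FP}=\frac12\av F$ for every even $F$. If $A$ is trivial, then $P=\frac12$ and (i) holds.

Suppose that $\s_i$ acts non-trivially on $A$. Its operator $\Om_i$ satisfies $\Om_iP=c_iP$ for a scalar $c_i$. Testing $P$ against the operator $E$ of $\s_i$ gives $c_i(c_i+h_i/2)=m_i>0$. If a second ideal $\s_j$ acted non-trivially on $A$, then $\Om_i\Om_j$ would be even and of trace 0. This would give $c_ic_j=0$, which is impossible. So only one ideal acts on $A$, and $\EE=\End_{\s_i}(V_i\otimes A)$.

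We may therefore assume that $\s$ is simple, $V=V(\mu)$, $A=V(\la)$ with $\la\ne0$, and $B=V(\beta)$. Put $c=\Om(\beta)$ and $\delta=\la+\mu-\beta$. Using only $\Om P=cP$ and $P+P^\dagger=1$, we have shown that
\begin{equation}\label{quad}
c\Big(c+\frac h2\Big)=m=\frac{C(\la)C(\mu)}{\dim\s}.
\end{equation}
The even and odd parts of $\Om P=cP$ are $LQ=c/2$ and $(\CC+4c)Q=2\Om$. Hence
\begin{equation}\label{LP}
LP=\tfrac12(\Om+c),\qquad \CC P=2(\Om+c)-4cP,
\end{equation}
and
\begin{equation}\label{R}
P=\frac12+\frac{\Om}{2c+h}+R,\qquad R\text{ odd},\qquad \CC R=-4cR,\qquad LR=-\frac{E}{2c+h}.
\end{equation}

If $E=0$, Proposition \ref{E0} gives rows 1--3. \emph{We assume from now on that $E\ne0$.} Then $R\ne0$, so $c<0$, and \eqref{quad} gives $c<-h/2$. In particular $\delta\ne0$. The elements $1,E,\Om,R$ are linearly independent, so $\dim\EE\ge4$.

\begin{lemma}\label{cubic}
Suppose $E_Y\ne0$. For each of $V$ and $A$ there is an irreducible $W\subset S^3\s$ that does not kill it, occurs in $\s\otimes Y$, and has $C(W)=-4c$. In particular, $-4c\le C(3\theta)=6h+12$, and equality forces $Y=V(2\theta)$.
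\end{lemma}

\begin{proof}
By \eqref{R}, $\av{R\cdot LE_Y}=-\av{E_Y^2}/(2c+h)\ne0$. If $E_Y=\sum y_b\otimes y_b$, then $LE_Y$, being the odd part of $\Om E_Y$, equals $\frac14\sum\{x_a,y_b\}\otimes\{x_a,y_b\}$. The span of the $\{x_a,y_b\}$ is a quotient of $\s\otimes Y$ and lies in $\s\oplus S^3\s$. So it has a constituent with Casimir eigenvalue $-4c$ that does not kill $V$, and one that does not kill $A$. These lie in $S^3\s$ because $-4c>2h$.
\end{proof}

\begin{lemma}\label{thin}
Every highest weight $\nu$ of $V\otimes A$ with $\Om(\nu)\ne-c$ is adjacent to $\beta$. In particular $\pi$ is. If $\delta$ is not a root, then $c=-p$, and all highest weights other than $\la+\mu$ are adjacent to $\beta$.
\end{lemma}

\begin{proof}
By \eqref{cross} and \eqref{LP}, $\Om+c=cP+\sum x_a^APx_a^V$. The right side factors through $B\oplus(\s\otimes B)$. The remaining claims follow from $\Om(\pi)<0<-c$ and $\Om(\la+\mu)=p$.
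\end{proof}

\begin{lemma}\label{fund}
If $B$ has multiplicity 1 in $V\otimes A$, then $\la$ and $\mu$ are multiples of fundamental weights.
\end{lemma}

\begin{proof}
By hypothesis, $F\mapsto2\av{FP}$ is multiplicative on $\EE$. Suppose that the highest weight of $M\in\{V,A\}$ has two nodes in its support. By (T1) there is an $\s$-map $x_a\mapsto D_a\in\End M$ with $\sum\tr(D_ax_a)=0$ and $\sum\tr D_a^2\ne0$. If $M=V$, we can also arrange that $D_a^\dagger=\pm D_a$, with a sign independent of $a$.

Let $F=\sum D_a\otimes x_a$, where $x_a$ acts on the other module. It has adjoint type and is even or odd. Moreover $\av{F\Om}=0$ and $\av{F^2}\ne0$. By \eqref{R}, $\av{FP}=0$. The odd part of $F^2$ is $\frac14\sum[D_a,D_b]\otimes[x_a,x_b]$, which has adjoint type and so is orthogonal to $R$. Also $\av{F^2\Om}=\av{F\cdot LF}-\frac14\av{F\cdot\CC F}=-\frac h2\av{F^2}$. Hence $\av{F^2P}=\frac{c}{2c+h}\av{F^2}\ne0$, contradicting multiplicativity.
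\end{proof}

Let $U=V(\xi)$ and $Z=V(\zeta)$ be the modules $V$ and $A$, in either order. Let $P^\circ\in\End(U^*\otimes Z)$ be the transpose of $1-P$ in the factor $U$. If $U=V$ this is $P$, and if $U=A$ it is the full transpose of $P$. So its image is $V(\beta^\circ)$, where $\beta^\circ=\beta$ or $\beta^*$, respectively. Let $T\in\End U$ be the compression of $P$ to $U\otimes v_\zeta$, where $v_\zeta$ is a highest weight vector.

\begin{lemma}\label{wt}
On the weight space $U[\nu]$ we have $T=0$ unless $\zeta+\nu\le\beta$, and $T=1$ unless $\zeta-\nu\le\beta^\circ$. So every weight $\nu$ of $U$ satisfies one of these inequalities. If $\beta=\zeta$, then $\dim U[0]\le2$.
\end{lemma}

\begin{proof}
On $U[\nu]$, the map $T$ factors through $V(\beta)[\zeta+\nu]$, and the transpose of $1-T$ factors through $V(\beta^\circ)[\zeta-\nu]$. If $\beta=\zeta$ then $\beta^\circ=\zeta$, so $T$ and $1-T$ have rank at most 1 on $U[0]$.
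\end{proof}

Finally, suppose $(\delta,\theta)>0$. Then $P$ kills $V'\otimes A'$, and Lemma \ref{ode}(a) gives
\begin{equation}\label{g}
\overline P=y+y(1-y)g(y),\qquad g(1-y)^\dagger=-g(y),
\end{equation}
for a polynomial $g$. If $\delta$ is not a root, then by (T1) $P$ also kills $fv_\mu\otimes v_\la$. In that case $\overline P(y)(v_\mu\otimes v_\la)$ vanishes to second order at $y=0$. Therefore
\begin{equation}\label{g0}
g=0\quad\Longrightarrow\quad\delta\text{ is a root}.
\end{equation}

\subsection{One of the weights has level 1}
Choose $U$ with $\ell(\xi)=1$. Let $W$ be given by Lemma \ref{cubic} for the module $U$. It is neither trivial nor adjoint. If $U$ is self-dual, then $S^3\s$ acts on it by skew operators, so $W$ occurs in $\so(U)$ or $\mathfrak{sp}(U)$. This excludes the standard modules of orthogonal and symplectic algebras. If $U$ is minuscule, Lemma \ref{fund} applies by (T1). In classical types we use the coordinates $\ep_i$ of \cite{Bo}, writing $\zeta=\sum\zeta_i\ep_i$.

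\medskip
\noindent{\sc Case 1.} $\s$ is exceptional.

For $G_2$ we get $W=U$, and $C(W)=4<2h$, which is impossible. For $E_6$ we get $\dim W=650$ and $c=-9$. Then \eqref{quad} gives $C(\zeta)=243/2$, whereas $C(\zeta)\in\frac13\Z$. The algebra $E_8$ has no weight of level 1.

For $F_4$ we get $\dim W=273$ and $c=-6$, so $C(\zeta)=C(\beta)=39$. The only dominant weight with this value is $\om_3+\om_4$. This is row 18, up to the order of $\mu$ and $\la$.

For $E_7$ we get $\dim W=1463$, $c=-15$ and $C(\zeta)=420$. For $i=1,\dots,7$, the value $C(k\om_i)$ is
\[
2k(k+17),\ \tfrac72k(k+14),\ 6k(k+11),\ 12k(k+8),\ \tfrac{15}2k(k+10),\ 4k(k+13),\ \tfrac32k(k+18).
\]
So $\zeta$ is $6\om_2$, $4\om_5$ or $10\om_7$. In each case the highest weights of $U\otimes Z$ are totally ordered, and $\Om(\beta)=-15$ gives rows 12--14.

\medskip
\noindent{\sc Case 2.} $\s=\so(N)$ has rank $n$, $N\ge7$, and $U$ is a spin or half-spin module.

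The image of $S^3\s$ in the Clifford algebra lies in $\Lambda^2\oplus\Lambda^6$. So $c=-\frac32(N-6)$. Write $\zeta=t(\ep_1+\dots+\ep_j)$, where $j\ne n-1$ if $N$ is even. The weight $\beta-\zeta$ has entries $\pm\frac12$. It is determined by the number $s$ of minus signs among the first $j$ entries. The equations \eqref{quad} and $\Om(\beta)=c$ read
\begin{gather}
jt(t+N-j-1)=6(N-6)(N-8),\label{sp1}\\
t(2s-j)=3(N-6)-s(N-2j+s-1).\label{sp2}
\end{gather}
In particular $N\ge9$.

Suppose $N\ne2j$. The highest weights of $U\otimes Z$ are indexed by $s=0,\dots,j$, and two of them are adjacent exactly when their indices differ by at most 2. As $\dim\EE\ge4$, we have $j\ge3$. Lemma \ref{thin} gives $s\le3$ and $j\le s+2$. For $(s,j)=(1,3),(2,4),(3,3),(3,4)$, equation \eqref{sp2} has no solution with $t>0$. For $(2,3)$ it gives $t=N-8$, which is row 8. For $(3,5)$ it gives $t=6$, and then \eqref{sp1} gives $N=16$, which is row 11.

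Suppose $N=2j$. Then the index has a fixed parity, and Lemma \ref{thin} gives $s\le5$ and $n\le s+3\le8$. Since $2t\in\Z$, equation \eqref{sp1} leaves $(n,t)=(6,3)$ and $(8,5)$. By \eqref{sp2}, $s=4$ and $s=5$, respectively. These are rows 9 and 10.

\medskip
\noindent{\sc Case 3.} $\s$ has type $A$, or $\s=C_n$ and $\zeta=k\om_n$.

In type $A$, $\mu$ is a self-dual multiple of a fundamental weight. So $\s=A_{2n-1}$, and the pair is $\{\om_j,k\om_n\}$ or $\{k\om_j,\om_n\}$, where we may take $j\le n$. In type $C_n$ the pair is $\{\om_j,k\om_n\}$. By (T1) the highest weights are $\la+\mu-\delta_s$, $0\le s\le j$, each occurring once, where
\[
\delta_s=\sum_{i=1}^s(\ep_{j+1-i}-\ep_{n+i})\quad(A_{2n-1}),\qquad
\delta_s=\sum_{i=1}^s(\ep_{j+1-i}+\ep_{n+1-i})\quad(C_n).
\]
Only consecutive ones are adjacent, and $j\ge3$ because $\dim\EE\ge4$. Lemma \ref{thin} forces $j=3$, $\delta=\delta_2$ and $c=-p=-3k/2$. On the other hand, $\Om(\beta)$ equals $-k/2-2(n-1)$ in type $A$ and $-k/2-n$ in type $C$. This gives rows 5--7.

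\medskip
\noindent{\sc Case 4.} $\s=C_n$, $\xi=\om_j$ with $j\ge2$, and $\zeta$ is not a multiple of $\om_n$.

Here $n\ge3$, since $U$ is not the standard module of $\so(5)$. We have $(\ep_i,\ep_i)=\frac12$. As $W\subset S^3S^2\C^{2n}$, its diagram has at most three rows and an even number of boxes. There are at least four boxes because $C(W)>2h$. Hence $-4c\ge C(\om_1+\om_3)=4n$.

Suppose first that $\delta$ is a root. It is not $\theta$, since otherwise the weight $\xi-\ep_1-\ep_2$ would contradict Lemma \ref{wt}. So $\delta\le\ep_1+\ep_2$, and \eqref{step} gives
\[
n\le-c=\big[(\zeta,\delta)-p\big]+\big[(\xi+\rho,\delta)-\tfrac12(\delta,\delta)\big]\le0+n .
\]
Thus $c=-n$ and $\delta=\ep_1+\ep_2$, and $\zeta_3=0$ if $j\ge3$.

If $j=2$, then $\beta=\zeta$, and Lemma \ref{wt} gives $n=3$. By \eqref{quad}, $C(\zeta)=21/2$, so $\zeta=\om_1+\om_2$. This is row 17, up to order.

If $j\ge3$, the kernel of $H$ on $U$ contains the $(j-2)$-th fundamental module $M$ of $\m=C_{n-1}$ exactly once. Identify $U^*$ with $U$, and let $P_1$ be the compression of $\frac12(P+P^\circ)$ to $M\otimes Z'$. Then $P_1+P_1^\dagger=1$, with adjoints taken in $M$. Since $\ell(\beta)=\ell(\zeta)$, the compressions of $P$ and $P^\circ$ both factor through $B'$. The diagrams of $Z'$ and $B'$ are $(\zeta_2)$ and $(\zeta_2,1^{j-2})$. So $\Om'P_1=c'P_1$ with $c'=-(j-2)/2$. But $c'(c'+n/2)<0$, which contradicts \eqref{quad} for $\m$.

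Suppose now that $\delta$ is not a root. As $\overline P$ has degree at most 1, \eqref{g} and \eqref{g0} show that $(\delta,\theta)=0$. So $B'$ is a constituent of $U'\otimes Z'$. Let $q$ be the number of rows of $\zeta$, and let $\sigma$ denote the sum of the coordinates of a weight. Then $\sigma(\la+\mu-\pi)=2\min\{j,q\}$. There is a path $\gamma$ as in (T3) with $\sigma(\gamma)=0$ if $j<n$, and with $\sigma(\gamma)=2$ if $j=n$. Both $\pi$ and $\la+\mu-\gamma$ are adjacent to $\beta$. So either $\min\{j,q\}\le2$, or $j=n$ and $q=3$.

If $j=2$, then $\beta-\zeta=\ep_1\pm\ep_i$, so $\delta$ is a root. If $j\ge3$ and $q\le2$, then $\beta-\zeta=(1,b,1,\dots,1,0,\dots,0)$ with $|b|\le1$, and $\sigma(\delta)\le2$ by (T2) for $\m$. So $\delta$ is one of the roots $\ep_{j-1}+\ep_j$, $\ep_2-\ep_{j+1}$, $\ep_2+\ep_j$, $2\ep_2$. Both cases contradict our assumption.

Let $j=n$ and $q=3$. From $p=-c\ge3$ we get $\zeta_1\ge2$. So $\pi_1=\zeta_1-1$, while $\beta_1=\zeta_1+1$. Hence $\beta=\pi+\theta$, and $B'$ is the smallest constituent of $U'\otimes Z'$. Thus $B$ has multiplicity 1. By Lemma \ref{fund}, $\zeta=\zeta_1\om_3$, and so $n>3$. Then $\delta=2\ep_2+2\ep_3$ and $\gamma=\ep_3+\ep_n$ are not adjacent, a contradiction.

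\subsection{Both weights have level at least 2}
We begin with three general steps.

\medskip
\noindent{\sc Step 1.} \emph{We have $-c\ge h$. If $\delta$ is a root, then $c=-h$, $p'=0$, $\delta=\theta$, and one of the levels is 2.}

Lemma \ref{cubic} applies with $Y=V(2\theta)$. So $W=V(2\theta+\al)$ is not adjoint, and $\al$ is a root or 0. If $\al\ge0$, or if $-\al$ is a simple root in $\Delta_1$, then $C(W)\ge4h$. The only other dominant possibility is $\theta+\theta_s$ in types $B_n$, $F_4$, $G_2$, where $\theta_s$ is the highest short root. We check that $V(\theta+\theta_s)$ does not occur in $S^3\s$.

For $G_2$ and $F_4$ it has dimension 64 and 1053. The constituents of $S^3\s$ have dimensions $7,14,77,189,273$ and $52,273,1274,10829,12376$, respectively \cite{CdM}. For $\so(N)$ with $N$ odd, it would occur as the $O(N)$-module with diagram $(2,1^{N-3})$. That diagram is contained in none of the diagrams $(3,3)$, $(2,2,1,1)$, $(1^6)$ of $S^3\Lambda^2\C^N$. Hence $-c\ge h$.

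If $\delta$ is a root, \eqref{step} gives $p-c\le\kappa-1$, that is,
\[
\tfrac12(\ell(\la)-2)(\ell(\mu)-2)+p'+(-c-h)\le0 .
\]
All three terms vanish, and \eqref{step} is an equality. In type $C_n$, $p'=0$ implies that $\la$ or $\mu$ is a multiple of $\om_1$. So $\delta=\theta$ in every type.

\medskip
\noindent{\sc Step 2.} \emph{We have $(\delta,\theta)>0$.}

Otherwise $B'$ is a constituent of $V'\otimes A'$. By (T2) and \eqref{prv} for $\m$, $(\rho,\delta)$ is then at most the contribution of the roots of $\m$ to the sum in \eqref{prv}. The root $\theta$ contributes at least 2 to that sum. No ideal of $\m$ has a larger adjoint Casimir eigenvalue than $\s$, so
\[
\sum_{\al\in\Delta_1}(\la,\al)(\mu,\al)\ge hp-2p_0-hp'=(h-2)p_0 .
\]
Hence $\Delta_1$ contributes at least $(h-2)p_0/\max\{\ell(\la),\ell(\mu)\}\ge h-2$. We obtain $(\rho,\beta-\pi)\ge h$, although $\beta$ and $\pi$ are adjacent.

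\medskip
\noindent{\sc Step 3.} \emph{If $g\ne0$, then $\overline P$ has degree $d=\min\{\ell(\la),\ell(\mu)\}\in\{2,3\}$, and $-4c\ge2d(d+h-1)$. Moreover $\delta$ is not a root and $c=-p$.}

Lemma \ref{ode}(c) for $F=1$ gives $\overline\Om=xp_0+\Om'$. Now apply it to $F=P$, using \eqref{LP} and \eqref{g}, and divide by $y(1-y)$. With $w=p_0-c-\kappa$, the result is
\begin{equation}\label{geq}
2c+\kappa=L'g+x\big(w-\tfrac14\CC'\big)g-\kappa\,y(1-y)\frac{dg}{dy}.
\end{equation}
Let $d=\deg\overline P\ge2$. The top coefficient of \eqref{geq} shows that $\CC'$ acts on the leading coefficient of $g$ by $4(p_0-c)-2\kappa d$. By \eqref{R}, every type in $P$ has Casimir eigenvalue at most $-4c$. So Lemma \ref{ode}(b) gives
\[
2d(d+h-1)+4(p_0-c)-2\kappa d\le-4c,\quad\text{that is,}\quad(d-\ell(\la))(d-\ell(\mu))\le0 .
\]
Hence $d$ is the smaller level. The same lemma gives $2d(d+h-1)\le-4c$, so $d\le3$ by Lemma \ref{cubic}. It also gives $-c>h$. The last claims now follow from Step 1 and Lemma \ref{thin}.

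\medskip
Let $U$ be a module of the smaller level. Three cases remain.

\medskip
\noindent{\sc Case 1.} $g=0$.

By \eqref{g0} and Step 1, $\ell(\xi)=2$, $\delta=\theta$ and $c=-h$. By \eqref{geq}, $\kappa=2h$, so $\ell(\zeta)=h-1$. In particular $\s\ne A_1$. Let $U_i$ be the $i$-eigenspace of $H$, and let $d_i=\dim U_i$. As $\ell(\beta)=\ell(\zeta)$, Lemma \ref{wt} gives $T=0$ on $U_1\oplus U_2$ and $T=1$ on $U_{-1}\oplus U_{-2}$. Only the component of $P$ of adjoint type contributes to $\tr(TH)$. So \eqref{R} yields
\[
-(d_1+2d_2)=\tr(TH)=\frac{\ell(\zeta)}{2c+h}\cdot\frac{\tr H^2}{2}=-\frac{h-1}{h}(d_1+4d_2).
\]
Thus $d_1=(2h-4)d_2$. Since $U_1=\sum_{\al\in\Delta_1}e_{-\al}U_2$, each $e_{-\al}$ is injective on $U_2$. So $(\xi,\al)>0$ for every simple root $\al\in\Delta_1$.

Outside type $C$, this says that $\xi-\theta$ is dominant. It has level 0, so $\xi=\theta$. In type $C_n$, $p'=0$ gives $\xi=\theta$ or $\zeta=n\om_1$. In the second case, \eqref{quad} gives $C(\xi)=(n+1)^2(2n+1)/(3n)$. This lies in $\frac12\Z$ only for $n=2$. Then $\zeta=\theta$, and we interchange $U$ and $Z$.

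So $U=\s$ and $\beta=\zeta$. By Lemma \ref{wt}, $\s$ has rank 2. By \eqref{quad}, $C(\zeta)=C(\rho)$. Among the weights of level $h-1$ of $A_2$, $C_2$ and $G_2$, this holds only for $\zeta=\rho$. This is row 15, up to order.

\medskip
\noindent{\sc Case 2.} $d=2$.

Here $g$ is a non-zero odd constant, $p_0=\ell(\zeta)$, and $p=h+1+w$. Equation \eqref{geq} says that
\[
\CC'g=4wg,\qquad(\Om'+w)g=-(p'+w).
\]
As $g$ is not a scalar, $w>0$. So $g=-1$ on the highest constituent of $V'\otimes A'$. Every other constituent generates an $\s$-module whose highest weight is adjacent to $\beta$. By \eqref{step}, $\Om'+w\le-1$ on it, and hence $g>0$ on it.

Since $\av g=0$, some simple ideal of $\m$ acts non-trivially on both $V'$ and $A'$. Let $\m_i$ be any such ideal. Let $\Om_i$ be its part of $\Om'$, with largest eigenvalue $p_i$. Then $\av{(p_i-\Om_i)g}>0$, so $\av{\Om_ig}\ne0$, and therefore $\CC'\Om_i=4w\Om_i$. It follows that $S=\Om'(\Om'+w)=L'\Om'$ is even. Thus $\av{Sg}=0$ and $\av{S^2g}=-(p'+w)\av{S\Om'}=0$. If $S_0$ is the value of $S$ on the highest constituent, we get $\av{(S-S_0)^2g}=0$. By positivity, $S=S_0$.

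So $\Om'$ has two eigenvalues. Hence there is only one such ideal $\m_1$, and Proposition \ref{E0} applies to it. The restrictions of $\xi$ and $\zeta$ to $\m_1$ form a pair $k\om_i,l\om_j$ from rows 1--3, with $\min\{k,l\}=1$. We have $p'\le kl/2$, with equality if $\m_1$ contains long roots. The second constituent of $V'\otimes A'$ gives a highest weight $\la+\mu-\gamma$ of $V\otimes A$, on which $\Om'=-p'-w$. So $\delta=\gamma+\al$ with $\al\in\Delta_1\cup\{\theta\}$. Note that
\begin{equation}\label{lz}
\ell(\zeta)=h+1+w-p',
\end{equation}
and that $4w$ is the Casimir eigenvalue of the adjoint module of $\m_1$.

Suppose $\al\in\Delta_1$. An $\s$-map $V\otimes A\to B$ kills $V'\otimes A'$. It is therefore determined by its values on the spaces $e_{-\eta}^V(V'\otimes A')$, $\eta\in\Delta_1$. These values are determined by the induced maps from $\s\otimes V(\la+\mu)$ and $\s\otimes V(\la+\mu-\gamma)$ to $B$. By (T1), the first map is zero and the second is unique up to a scalar. So Lemma \ref{fund} applies, and $\xi=k\om_i$, $\zeta=l\om_j$.

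If $l=1$, then $p'\le1$ and $\ell(\om_j)>h$, which is absurd. So $k=1$ and $\ell(\om_i)=2$. By the list of pairs for $\m_1$, either $\s=\so(N)$ with $N\ge9$ and $(\xi,\zeta)=(\om_3,l\om_n)$, or $\s=E_7$ and $(\xi,\zeta)=(\om_2,l\om_7)$. In the first case \eqref{lz} reads $3l=3N-8$. In the second it gives $l=16$ and $c=-24$, and \eqref{quad} reads $\frac{105}2\cdot816=133\cdot360$. Both are impossible.

Hence $\al=\theta$. Equality in \eqref{step} gives $p'=1$, so $\ell(\zeta)=h+w$. Thus $w$ is an integer. This excludes the ideals with only short roots, which occur in $G_2$ and $B_3$. So $\{k,l\}=\{1,2\}$. The weight $\la+\mu-2\theta$ is not adjacent to $\beta$, and $\xi-2\theta$ is conjugate to $\xi$. By (T1) and Lemma \ref{thin},
\begin{equation}\label{nd}
\la+\mu-2\theta\text{ is not dominant}.
\end{equation}
We now go through the types.

\emph{Exceptional types.} For $E_8$ the algebra $\m=E_7$ has no pair in rows 1--3. For $F_4,E_6,E_7$ we have $\ell(\zeta)=11,15,23$. But \eqref{nd} gives $\ell(\zeta)\le2+l\,\ell(\om_j)\le10$.

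\emph{Type $C_n$.} Here $\ell(\zeta)=\frac32n+1$, and \eqref{nd} gives $\ell(\la+\mu)\le6$. So $n=2$ and $c=-5$. The pair $(\xi,\zeta)$ is $(2\om_2,3\om_1+\om_2)$ or $(\om_1+\om_2,2\om_1+2\om_2)$. Only the first satisfies \eqref{quad}. This is row 16, up to order.

\emph{Type $A$.} Write $\xi$ as a partition $(2,\dots,0)$. Its inner entries are not all equal. So $U$ has a weight $\nu$ whose first and last entries are both 0 or both 2. The first and last entries of $\beta-\zeta$ are both 1. Hence $\nu$ satisfies neither inequality of Lemma \ref{wt}.

\emph{Type $\so(N)$, $N\ge7$.} Up to a diagram automorphism, $\xi$ is $2\ep_1$, or $\ep_1+\dots+\ep_q$ with $q\ge3$, or $\om_1+\om_n$ with $N\ne8$.

If $\xi=2\ep_1$, then $\beta=\zeta$ and $\dim U[0]\ge3$, contradicting Lemma \ref{wt}.

If $\xi=\ep_1+\dots+\ep_q$, then $\gamma$ is a root of $\so(N-4)$. Take the weight $\nu=\xi-2\ep_1$ if $N\neq2q$, and $\nu=\xi-2\ep_1-2\ep_n$ if $N=2q$. Then $\beta-\zeta-\nu$ is $\al_1-\gamma$ or $\al_1-\al_{n-1}+\al_n-\gamma$, and neither is $\ge0$. The first entry of $\beta^\circ-\zeta+\nu$ is $-1$. This contradicts Lemma \ref{wt} again.

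If $\xi=\om_1+\om_n$, both simple ideals of $\m$ act non-trivially on $U'$. So only $\m_1$ acts non-trivially on $Z'$. By \eqref{nd}, $\zeta_2-\zeta_3\le1$. If $\m_1$ is the ideal with root $\al_1$, then $\zeta_3=0$ and $\zeta_1-\zeta_2=2$, so $N-1=\ell(\zeta)\le4$. Otherwise $N\ge9$, $\zeta_1=\zeta_2$ and $\zeta_3\le2$, so $\frac32N-5=\ell(\zeta)\le6$. Both are impossible.

\medskip
\noindent{\sc Case 3.} $d=3$.

Now $p=-c=\frac32(h+2)$. By Lemma \ref{cubic}, every non-trivial summand $Y\ne V(2\theta)$ of $S^2\s$ kills $V$ or $A$.

Let $\s$ be classical. By \eqref{kill}, $\s$ is $A_{2n-1}$ or $D_n$, and the pair is $\{l\om_n,k\om_1\}$. For $A_1$ this holds trivially. We have $\min\{k,l\}=3$ and $kl/2=p$. By \eqref{chain} and Lemma \ref{thin}, $\delta=2\gamma$. This is row 4.

Let $\s$ be exceptional, so that $S^2\s=\C\oplus V(2\theta)\oplus Y$. We show that $Y$ cannot kill $V(\nu)$ for $\nu\ne0$. Suppose it does, and let $\tau(a,b)$ be the coefficient of $v_\nu$ in $\frac12\{a,b\}v_\nu$. As $\Om$ acts by 2 on $V(2\theta)$, the form
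\[
\psi(a,b)=2\tau(a,b)-\sum_i\tau([x_i,a],[x_i,b])
\]
is invariant. On the Cartan subalgebra, $\psi=2\nu^2+\sum_{\al>0}(\nu,\al)\al^2$. Put $\ell=\ell(\nu)$. Then
\[
0=\psi(\theta,\nu')=2\ell(\nu',\nu')+\sum_{\al\in\Delta_1}(\al,\nu')^2,
\]
so $\nu'=0$. Hence $\psi(\theta,\theta)=2\ell^2+(h+2)\ell>\frac12h\ell\,(\theta,\theta)$. For real $\eta\perp\theta$, however, $\psi(\eta,\eta)=\frac\ell2\sum_{\al\in\Delta_1}(\al,\eta)^2\le\frac12h\ell\,(\eta,\eta)$. This contradicts the invariance of $\psi$.

\subsection{Order and uniqueness}\label{uniq}
In rows 1--14, $B$ has multiplicity 1, so $P$ is determined by $\av P=\frac12$.

In rows 15--18, let $U$ and $Z$ have the first and the second listed weight, respectively. Then $U$ is orthogonal and $\dim U[0]=2$. The spin module $S^+\oplus S^-$ of $\so(U)$ restricts to $Z\oplus Z$ \cite[\S\S2--3]{Pan}, so $S^\pm\simeq Z$.

An $\s$-map $X:U\to\End Z$ is determined by the linear form $\chi_X$ on $U[0]$ defined by $X(u)v_\zeta=\chi_X(u)v_\zeta$. The Clifford multiplications $S^\pm\to S^\mp$ give two such maps $X^\pm$. The highest weight space of $S^+\oplus S^-$ is the spin module of $U[0]$. So the kernels of $\chi_{X^+}$ and $\chi_{X^-}$ are the two isotropic lines of $U[0]$. In particular, $X^+$ and $X^-$ form a basis of $\Hom_\s(U,\End Z)$.

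If $V=U$, then \eqref{cliff} shows that $\chi_X\chi_Y$ is a factorization of the quadratic form on $U[0]$. This leaves at most two operators $P$.

It remains to exclude $V=Z$, $A=U$ when $\s\ne A_2$. (For $A_2$ we have $U=Z$.) Here $\dim U\equiv2\pmod4$, so $S^-$ is dual to $S^+$. The bilinear forms on $S^+$ and $S^-$ defined by Clifford multiplication are all symmetric or all skew. Hence the operators $X(u)$, for $X\in\Hom_\s(U,\End Z)$, are all self-adjoint or all skew-adjoint. Write $P$ in the form $Y(u)X(u')$, with $u,u'\in U$. Taking adjoints in $Z$, admissibility becomes $Y(u)X(u')+X(u')Y(u)=(u,u')$. On $U[0]$ this gives $2\chi_Y(u)\chi_X(u')=(u,u')$. The left side has rank 1 and the right side has rank 2, a contradiction. Theorem \ref{nec} is proved. \qed

\section{Construction of the faithful uniserial $\g$-modules of length 3}

\begin{theorem}\label{ex}
Every entry of Table \ref{tab} with $V(\mu)$ self-dual comes from an admissible operator. In rows 15--18 it comes from two.
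\end{theorem}

\begin{proof}
(1) \emph{Rows 1--3.} Here $\EE$ is spanned by 1 and $\Om$. So the projection onto either constituent, scaled to have $\av P=\frac12$, is admissible.

\medskip
(2) \emph{Rows 4--10.} In each case $V\otimes A$ has four constituents, with totally ordered highest weights. So $1,\Om,\Om^2,\Om^3$ is a basis of $\EE$. By \S\ref{two}, $E$ has a single type. It is $V(2\theta)$ in row 4, $Y_2$ in rows 5--7, and $\Lambda^4\C^N$ in rows 8--10. Hence $LE-\Om E$ is a multiple of $E$, and $1,\Om,E,LE$ is also a basis. The even part of $\EE$ is therefore spanned by 1 and $E$.

Let $P$ be the projection onto $B$, scaled to have $\av P=\frac12$. It is admissible if and only if $\av{EP}=0$, that is, if and only if \eqref{quad} holds. Let $t$ be $h+2$ in row 4, $h-2$ in rows 5 and 6, $h-1$ in row 7, and $h-4$ in rows 8--10. In row 4,
\[
\Om(\beta)=\frac{kl}2-2(k+l)-h+4,\qquad m=\frac{kl(k+h)(l+h)}{4(h+1)} .
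\]
In rows 5 and 6, $m=3(h-3)t(t+h)/(4(h-1))$. In row 7, $m=\frac34n(2n-1)$. In rows 8--10, $m$ is one quarter of the left side of \eqref{sp1}. The values of $\Om(\beta)$ in rows 5--10 were computed in the previous section. In every case,
\[
\Om(\beta)=-\tfrac32t\qquad\text{and}\qquad m=\tfrac34t(3t-h),
\]
so \eqref{quad} holds.

\medskip
(3) \emph{Rows 11--14.} Fix a simple root $\al_i$ of $E_8$. Write $E_8=\mathfrak k\oplus\mathfrak p$ according to the parity of the coefficient of $\al_i$. By \cite{Par}, the spin module of $\mathfrak p$ is the multiplicity free sum of the $\mathfrak k$-modules $V(w\rho-\rho_{\mathfrak k})$. Here $\rho$ refers to $E_8$, and $w$ runs over the elements of its Weyl group with $w\rho$ dominant for $\mathfrak k$.

Let $A=V(\rho-\rho_{\mathfrak k})$. If the summand indexed by $w$ occurs in $\mathfrak p\otimes A$, then $w\rho-\rho$ is a root in $\mathfrak p$. This forces $w$ to be the reflection in $\al_i$. So Clifford multiplication $X$ sends $\mathfrak p\otimes A$ onto a single summand $B$. Let $Y$ be one half of Clifford multiplication followed by projection onto $A$. Then \eqref{cliff} holds, and we obtain an admissible operator.

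The weight $\rho-\rho_{\mathfrak k}$ is non-zero and orthogonal to the other seven simple roots. For $i=5$ we have $\mathfrak k=D_8$, $\mathfrak p$ is a half-spin module, and those roots form $A_4A_3$. So $\la$ is a multiple of $\om_5$. For $i=7,3,4$ we have $\mathfrak k=E_7\oplus A_1$ and $\mathfrak p=V(\om_7)\otimes\C^2$, and those roots form $E_6A_1$, $A_6A_1$, $A_4A_2A_1$. So $A_1$ acts trivially on $A$, and $\la$ is a multiple of $\om_7$, $\om_2$, $\om_5$, respectively. By Theorem \ref{nec}, these four operators realize rows 11--14.

In these rows $A$ and $B$ are self-dual and $B$ has multiplicity 1. So $P$ equals its full transpose, and its two partial transposes agree. Hence $P$ remains admissible when $V$ and $A$ are interchanged.

\medskip
(4) \emph{Rows 15--18.} With the notation of \S\ref{uniq}, the pairs $(X,Y)=(X^+,\frac12X^-)$ and $(X^-,\frac12X^+)$ satisfy \eqref{cliff}. They give different operators, since $X^+$ and $X^-$ are not proportional.
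\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
Given $X$, put $Y(v)=\frac12X(v)^*$ for $v\in V_{\mathbb R}$. Then \eqref{cliff} holds, and Theorem \ref{nec} applies. Conversely, in case (i) and in rows 1--14, $P$ is a positive multiple of an orthogonal projection. So we can choose $X$ and $Y$ with $Y(v)=\frac12X(v)^*$ for real $v$, and \eqref{cliff} gives $X(v)^*X(v)=|v|^2$. In rows 15--18, Clifford multiplication by a real unit vector is unitary.
\end{proof}

\section{Non-existence of faithful uniserial $\g$-modules of other lengths}

\begin{theorem}\label{len}
On every faithful uniserial $\g$-module, $\dd$ is diagonalizable with three eigenspaces. They are irreducible $\s$-modules $A,B,A$. Restriction is a bijection from these modules to the faithful uniserial $\g_0$-modules of length at most 4.
\end{theorem}

\begin{proof}
Let $M$ be a faithful uniserial $\g$-module. After adding a scalar to $\dd$, its generalized eigenspaces are $M_i$, $i\in\Z_{\ge0}$, with $M_0\ne0$. Then $M_{>0}$ is a non-zero submodule. Any submodule not contained in $M_{>0}$ contains it. In particular, $M_0$ generates $M$.

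The nilpotent part $N$ of $\dd$ commutes with $\g$. If $N\ne0$, then $NM_0\ne0$, so $NM\supset M_{>0}$. Hence $NM_{>0}=M_{>0}$, which is absurd. So $\dd$ is diagonalizable. Each non-zero $M_i\simeq M_{\ge i}/M_{>i}$ is then both uniserial and semisimple, hence irreducible.

Now $z$ commutes with $\g_0$, and $zM_0\ne0$. So $z:M_0\to M_2$ is an isomorphism. If $M_3\ne0$, then $M_3=VzM_0=zM_1$, and $z:M_1\to M_3$ is an isomorphism too. With these identifications, $V$ acts through maps $X(v):M_0\to M_1$ and $Y(v):M_1\to M_0$ satisfying
\[
Y(u)X(v)-Y(v)X(u)=(u,v)1_{M_0},\qquad X(u)Y(v)-X(v)Y(u)=(u,v)1_{M_1}.
\]
The traces of the left sides add up to 0, a contradiction. So $M_3=0$.

The socle series of $M$ over $\g_0$ is stable under $\dd$, so $M$ remains uniserial over $\g_0$. Conversely, let $M$ be a faithful uniserial $\g_0$-module of length at most 4. Write $M=\bigoplus M_i$ as a sum of irreducible $\s$-modules, so that the submodules are the $M_{\ge i}$. Then $VM_i\subset M_{>i}$, with a non-zero component in $M_{i+1}$ whenever $M_{i+1}\neq0$.

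As $V$ is symplectic, the central element $\exp(2\pi\sqrt{-1}\rho^\vee)$ of the simply connected group of $\s$ acts on $V$ by $-1$. So $V$ raises the index by odd amounts, and $z$ raises it by exactly 2. Dropping the component $M_0\to M_3$ of the action of $V$ therefore gives a faithful uniserial $\g$-module. By the first part, $M_3=0$. Hence $M$ itself is graded. The maps $X$, $Y$ and $z$ can be read off from its socle series, so the resulting $\g$-module depends only on $M$.
\end{proof}

\begin{thebibliography}{CGR}

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie}, Chapitres 4, 5 et 6, Hermann, Paris, 1968.

\bibitem[CGR]{CGR} L. Cagliero and I. G\'omez Rivera, \emph{Tensor products and intertwining operators between two uniserial representations of the Galilean Lie algebra $\sel(2)\ltimes\h_n$}, arXiv:2301.11383.

\bibitem[CGS]{CGS} L. Cagliero, L. Guti\'errez Frez and F. Szechtman, \emph{Classification of finite dimensional uniserial representations of conformal Galilei algebras}, arXiv:1606.06322.

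\bibitem[CLS]{CLS} L. Cagliero, F. Levstein and F. Szechtman, \emph{Nilpotency degree of the nilradical of a solvable Lie algebra on two generators}, arXiv:2003.04785.

\bibitem[CS]{CS} L. Cagliero and F. Szechtman, \emph{The classification of uniserial $\sel(2)\ltimes V(m)$-modules and a new interpretation of the Racah--Wigner $6j$-symbol}, J. Algebra 386 (2013), 142--175.

\bibitem[Ca]{Ca} P. Casati, \emph{The classification of the cyclic $\sel(n+1)\ltimes\C^{n+1}$-modules}, arXiv:1508.07203.

\bibitem[CPS]{CPS} P. Casati, A. Previtali and F. Szechtman, \emph{Indecomposable modules of a family of solvable Lie algebras}, Linear Algebra Appl. 531 (2017), 423--446.

\bibitem[CdM]{CdM} A. M. Cohen and R. de Man, \emph{Computational evidence for Deligne's conjecture regarding exceptional Lie groups}, C. R. Acad. Sci. Paris S\'er. I 322 (1996), 427--432.

\bibitem[Dy]{Dy} E. B. Dynkin, \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) 6 (1957), 245--378.

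\bibitem[El]{El} A. Elduque, \emph{Composition algebras}, arXiv:1810.09979.

\bibitem[FSV]{FSV} B. Feigin, V. Schechtman and A. Varchenko, \emph{On algebraic equations satisfied by hypergeometric correlators in WZW models. I}, Comm. Math. Phys. 163 (1994), 173--184.

\bibitem[Pan]{Pan} D. I. Panyushev, \emph{The exterior algebra and ``spin'' of an orthogonal $\g$-module}, Transform. Groups 6 (2001), 371--396; arXiv:math/0001161.

\bibitem[PRV]{PRV} K. R. Parthasarathy, R. Ranga Rao and V. S. Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967), 383--429.

\bibitem[Par]{Par} R. Parthasarathy, \emph{Dirac operator and the discrete series}, Ann. of Math. 96 (1972), 1--30.

\end{thebibliography}

\end{document}
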